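# A short proof of the Aliaga–Pernecká representation theorem for functionals on Lipschitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliaga and Pernecká proved that a difference of positive functionals on $\mathrm{Lip}_0(M)$ has a Jordan decomposition. They showed that it is represented by measures on the uniform compactification exactly when it avoids $0$ and infinity, and that it is then weak* continuous exactly when these measures are concentrated on $M$. We give a short proof of these results for every complete metric space, using only textbook facts.

## 1. The theorem

Let $(M,d)$ be a complete metric space with base point $0$. Let $L=\mathrm{Lip}_0(M)$ be the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant $\|f\|$. The Lipschitz-free space $\mathcal F\subset L^*$ is the closed span of the evaluations $\delta(x)$, $x\in M$. Put $d_p=d(\cdot,p)$ and $\rho=d_0$, so that

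$$|f|\le\|f\|\,\rho\qquad(f\in L).\tag{1}$$

**Order.** A functional is *positive* if it is nonnegative on nonnegative functions. A *majorant* of $\varphi\in L^*$ is a $\psi\in L^*$ with $\psi\ge0$ and $\psi\ge\varphi$. If one exists, $\varphi$ is *majorizable*. Equivalently, $\varphi$ is a difference of positive functionals.

**Cutoffs.** For $k\in\mathbb Z$ let $H_k=1\wedge(2-2^{-k}\rho)^+$. This function is $2^{-k}$-Lipschitz and vanishes where $\rho\ge2^{k+1}$, so (1) gives $\|fH_k\|\le3\|f\|$. Write $\varphi H_k$ for the functional $f\mapsto\varphi(fH_k)$. We say that $\varphi$ *avoids infinity* if $\varphi H_n\to\varphi$, and *avoids $0$* if $\varphi H_{-n}\to0$, in norm as $n\to\infty$.

**Measures.** The uniform compactification $U$ of $M$ is the compactification for which $C(U)$ is the uniform closure of the bounded Lipschitz functions. Every Lipschitz $f$ extends continuously to a map $U\to[-\infty,\infty]$, as one sees by extending $\arctan f$. We denote the extension by $f$ too.

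A *Radon measure* is a finite signed Borel measure whose variation is inner regular with respect to compact sets. A Borel measure $\mu$ on $U$ or $M$, positive or signed, is *almost Radon* if $\mu(\{0\})=0$ and its restriction to each closed set missing $0$ is Radon.

By (1), the formula $\mathcal L\mu(f)=\int f\,d\mu$ defines an element of $L^*$ exactly when $\int\rho\,d|\mu|<\infty$. Call an almost Radon measure with this property *admissible*.

The following statement collects the main results of [AP]: Theorems 4.11, 5.9, 5.14 and 5.16 and Corollary 5.17.

**Theorem (Aliaga–Pernecká).**

**(A)** *Every majorizable $\varphi\in L^*$ has a least majorant $\varphi^+$. We put $\varphi^-=\varphi^+-\varphi$.*

**(B)** *A functional $\varphi\in L^*$ is majorizable and avoids $0$ and infinity if and only if $\varphi=\mathcal L\mu_1-\mathcal L\mu_2$ for positive admissible measures $\mu_1,\mu_2$ on $U$. In that case $\varphi^\pm$ also avoid $0$ and infinity, and $\varphi^\pm=\mathcal L\mu^\pm$ for unique positive admissible measures $\mu^\pm$. These are concentrated on disjoint Borel sets.*

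**(C)** *For an admissible measure $\mu$ on $U$, the following are equivalent: (i) $\mathcal L\mu\in\mathcal F$; (ii) $\mathcal L\mu=\mathcal L(\mu|_M)$; (iii) $\mu$ is concentrated on $M$.*

**(D)** *If $m\in\mathcal F$ has a majorant in $L^*$, then $m^\pm\in\mathcal F$. Moreover, $m^\pm$ are induced by positive admissible measures on $M$, concentrated on disjoint Borel sets.*

Thus, for $m\in\mathcal F$, it is equivalent to have a majorant in $L^*$, to have one in $\mathcal F$, and to be a difference of functionals induced by positive admissible measures on $M$.

## 2. Earlier work and what is new

Positive elements of $\mathcal F$ were represented by measures by Ambrosio and Puglisi [AmP]. Hille and Worm [HW] did this for related preduals. The only proof of the full theorem that I know is the one in [AP]. It runs as follows.

- For (B), positive functionals are approximated by finitely supported ones, measures are obtained away from $0$ by compactness, and these measures are glued together. This uses a theory of supports in $L^*$ and an annular decomposition estimate from [AP2].
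- Part (A) is deduced from (B) through the theorem of [AACD], which reduces unbounded metric spaces to bounded ones.
- Part (C) uses Bochner integration and test functions separating compact pieces of a Hahn decomposition.
- Part (D) uses (B), (C), a lemma on weighted majorants and a domination lemma from [APPP].

Later papers characterize majorizable functionals through De Leeuw representations ([APS, Theorem 4.22], [S1, Theorem 4.15]) and treat Borel measures on $M$ without regularity assumptions [R].

**What is new here is the proof.** It uses none of the auxiliary results above. We first prove (A) and the assertion $m^+\in\mathcal F$, in a few lines each and without measures. One application of the Riesz representation theorem then gives the whole measure at once. Finally, (C) follows from an identity that sharpens its positive case and that I have not seen stated:

$$\operatorname{dist}(\mathcal L\mu,\mathcal F)=\int_U\inf_{p\in M}d_p(\zeta)\,d\mu(\zeta)\qquad(\mu\ge0\text{ admissible}).\tag{2}$$

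Several ideas have earlier sources.

- Lemma 1 is the classical Riesz–Kantorovich construction. Lemma 2(b) is modelled on the standard proof that taking positive parts preserves order continuity. For both, see [AB, Chapter 1].
- The analogue of Lemma 2(b) for uniform measures is due to Berezanskiĭ, Fedorova and LeCam (see [P1, Section 4]). That theory also contains a counterpart of (C) for finite measures [P2]. It concerns functionals bounded in the supremum norm, which ours need not be.
- Lemma 2(a) is a dual form of the usual formula for quantization error [GL].
- The normalization $\rho\mu$ appears for positive elements of $\mathcal F$ in [S2, Lemma 3.3], where it is deduced from [AP].

We use the Hahn–Banach theorem, the Riesz representation theorem for $C_0(X)$, the Hahn–Jordan decomposition and dominated convergence. We also use monotone convergence in the following form [F, Proposition 7.12]:

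> If $\nu$ is a positive Radon measure on a locally compact Hausdorff space, and a net of continuous functions $0\le u_i\le1$ decreases pointwise to $u$, then $\int u_i\,d\nu\to\int u\,d\nu$.

## 3. The proof

### Positive parts

**Lemma 1.** *Every majorizable $\varphi\in L^*$ has a least majorant, given for $f\ge0$ by*

$$\varphi^+(f)=\sup\{\varphi(g):g\in L,\ 0\le g\le f\}.\tag{3}$$

*Proof.* For any majorant $\psi$, the supremum lies between $\max(0,\varphi(f))$ and $\psi(f)$. It is positively homogeneous and superadditive in $f$. It is also subadditive: if $0\le g\le f_1+f_2$ with $f_1,f_2\ge0$, then $g=(g\wedge f_1)+(g-f_1)^+$, and the summands lie in $[0,f_1]$ and $[0,f_2]$.

So (3) extends to a positive linear functional on $L$, which is bounded by (1). By the first sentence, it is the least majorant. ∎

Let $E$ range over the finite subsets of $M$ containing $0$, directed by inclusion. Put $d_E=\min_{p\in E}d_p$. Then $0\le d_E\le\rho$ and $\|d_E\|\le1$.

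Each $m\in\mathcal F$ is continuous along norm-bounded, pointwise convergent nets in $L$. Indeed, this is clear for finite combinations of evaluations, and it passes to norm limits.

**Lemma 2.**

*(a) If $\varphi\in L^*$ is positive, then $\operatorname{dist}(\varphi,\mathcal F)=\inf_E\varphi(d_E)$.*

*(b) If $m\in\mathcal F$ has a majorant in $L^*$, then $m^+\in\mathcal F$.*

*Proof.* (a) Since $E$ is finite, the annihilator of $I_E=\{f\in L:f|_E=0\}$ is $\operatorname{span}\delta(E)$. The unit ball of $I_E$ has greatest element $d_E$. By Hahn–Banach and positivity,

$$\operatorname{dist}(\varphi,\operatorname{span}\delta(E))=\|\varphi|_{I_E}\|=\varphi(d_E).$$

Take the infimum over $E$.

(b) Fix $g\in L$ with $0\le g\le\rho$. The net $g_E=(g-d_E)^+$ is norm-bounded and converges pointwise to $g$. Also $0\le g_E\le\rho-d_E$, so (3) gives $m(g_E)\le m^+(\rho)-m^+(d_E)$. Passing to the limit,

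$$\inf_E m^+(d_E)\le m^+(\rho)-m(g).$$

By (3), the right side is arbitrarily small for suitable $g$. Now apply (a). ∎

### The measure

We first locate $M$ inside $U$. Suppose $d_p(\zeta)=0$, where $p\in M$ and $\zeta\in U$. For bounded Lipschitz $f$, the inequality $|f-f(p)|\le\operatorname{Lip}(f)\,d_p$ extends to $U$ and gives $f(\zeta)=f(p)$. Hence $\zeta=p$. Moreover,

$$M=\{\sigma=0\},\qquad\text{where }\sigma(\zeta)=\inf_{p\in M}d_p(\zeta).\tag{4}$$

To see this, suppose $d_{p_n}(\zeta)\to0$. Then $d(p_n,p_k)\le d_{p_n}(\zeta)+d_{p_k}(\zeta)$, so by completeness $p_n\to p\in M$. Since $d_p(\zeta)\le d(p,p_n)+d_{p_n}(\zeta)\to0$, we get $\zeta=p$. As $\sigma$ is upper semicontinuous, (4) also shows that $M$ is Borel in $U$.

The set $X=\{0<\rho<\infty\}$ is open in $U$, hence locally compact. For a Radon measure $\nu$ on $X$, define

$$T\nu(f)=\int_X\frac f\rho\,d\nu\qquad(f\in L).$$

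The map $T$ is linear and positive, and $\|T\nu\|\le\|\nu\|$ by (1). Put $\Pi_n=H_n-H_{-n}$ for $n\ge1$. Then $0\le\Pi_n\le1$ and $\Pi_n\to1$ pointwise on $X$.

**Lemma 3.** *The map $T$ is injective, and $(T\nu)^\pm=T(\nu^\pm)$. For a majorizable $\varphi\in L^*$, the following are equivalent:*

1. *$\varphi=T\nu$ for some Radon measure $\nu$ on $X$;*
2. *$\varphi$ avoids $0$ and infinity;*
3. *$\varphi(f\Pi_n)\to\varphi(f)$ for every $f\in L$.*

*Proof.* For open $V\subset X$, let $\mathcal A(V)\subset L$ consist of the bounded Lipschitz functions whose extensions have compact support in $V$. This space is dense in $C_0(V)$, with nonnegative approximants for nonnegative functions. Indeed, extend $0\le u\in C_0(V)$ by zero to $U$, and choose a bounded Lipschitz $g$ with $\|g-u\|_\infty<\varepsilon$. Then $(g-\varepsilon)^+$ is within $2\varepsilon$ of $u$ and is supported in $\{g\ge\varepsilon\}\subset V$.

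If $h\in\mathcal A(X)$, then $\rho h$ and $h/\rho$ are in $\mathcal A(X)$, because in these expressions $\rho$ can be replaced by $(\rho\vee a)\wedge b$ for some $0<a<b$. For a positive functional $\psi$ we have $|\psi(\rho h)|\le\psi(\rho)\|h\|_\infty$. By the Riesz theorem, every majorizable $\varphi$ therefore determines a unique Radon measure $R\varphi$ on $X$ with

$$\varphi(\rho h)=\int_X h\,dR\varphi\qquad(h\in\mathcal A(X)).$$

The map $R$ is linear and positive. By uniqueness $RT\nu=\nu$, so $T$ is injective. Taking $h=f\Pi_n/\rho$ and using dominated convergence gives

$$TR\varphi(f)=\lim_n\varphi(f\Pi_n)\qquad(f\in L).\tag{5}$$

This proves 3⇒1. The implication 2⇒3 is immediate. For 1⇒2, note that $(T\nu)H_k=T(H_k\nu)$, while $H_n\nu\to\nu$ and $H_{-n}\nu\to0$ in total variation.

Finally, $T(\nu^+)$ is a majorant of $T\nu$. If $\psi$ is any majorant, then $R\psi\ge0$ and $R\psi\ge\nu$, so $R\psi\ge\nu^+$. By (5) we have $\psi\ge TR\psi$, and hence $\psi\ge T(\nu^+)$. Thus $(T\nu)^+=T(\nu^+)$, and subtracting $T\nu$ gives $(T\nu)^-=T(\nu^-)$. ∎

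**Lemma 4.** *$T\nu\in\mathcal F$ if and only if $\nu$ is concentrated on $M$.*

*Proof.* By Lemmas 2(b) and 3, $T\nu\in\mathcal F$ if and only if both $T(\nu^+)$ and $T(\nu^-)$ lie in $\mathcal F$. So we may assume $\nu\ge0$. The continuous functions $d_E/\rho:X\to[0,1]$ decrease to $\sigma/\rho$. Lemma 2(a) and monotone convergence give

$$\operatorname{dist}(T\nu,\mathcal F)=\inf_E\int_X\frac{d_E}\rho\,d\nu=\int_X\frac\sigma\rho\,d\nu.\tag{6}$$

By (4), this vanishes exactly when $\nu(X\setminus M)=0$. ∎

### Proof of the Theorem

It remains to change variables by $\nu=\rho\mu$.

An admissible $\mu$ is concentrated on $X$. The finite measure $\nu=\rho\mu$ is Radon, since it is Radon on each of the compact sets $\{1/n\le\rho\le n\}$, which exhaust $X$. We have $\mathcal L\mu=T\nu$, and $|\mu|$ and $|\nu|$ have the same null sets. In particular, (6) gives (2).

Conversely, let $\nu\ge0$ be Radon on $X$. Then $\nu/\rho$, extended by zero, is admissible, because $1/\rho$ is bounded on every closed subset of $U$ missing $0$. Since $M$ is a Borel subspace of $U$, admissible measures on $M$ are just those on $U$ that are concentrated on $M$.

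**(A)** This is Lemma 1.

**(B)** The functionals $\mathcal L\mu_1-\mathcal L\mu_2$ in the statement are exactly the functionals $T\nu$. So Lemma 3 gives the equivalence. It also shows that $\varphi^\pm=T(\nu^\pm)$ avoid $0$ and infinity. The measures $\mu^\pm=\nu^\pm/\rho$ are mutually singular, and they are unique because $T$ is injective.

**(C)** Lemma 4 gives (i)⇔(iii). The injectivity of $T$ gives (ii)⇔(iii).

**(D)** By Lemma 2(b), $m^\pm\in\mathcal F$. For $f\in L$, the sequence $f\Pi_n$ is norm-bounded and converges pointwise to $f$, so $m(f\Pi_n)\to m(f)$. By Lemma 3, $m$ avoids $0$ and infinity. Now (B) supplies the measures $\mu^\pm$, and (C) shows that they are concentrated on $M$. ∎

## 4. Complements

The companion results of [AP] on supports and finite measures also follow quickly. I do not reprove the structure theory of arbitrary functionals in [AP, Section 3], which is not needed here.

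The *extended support* $\mathcal S(\varphi)$ is the intersection of the compact sets $K\subset U$ such that $\varphi$ annihilates every $f\in L$ vanishing on $K$.

**Corollary 5** ([AP, Propositions 4.7 and 4.9, Theorem 5.3]).

*(a) An admissible $\mu$ is determined by $\mathcal L\mu$, is positive exactly when $\mathcal L\mu$ is, and satisfies $\mathcal S(\mathcal L\mu)=\operatorname{supp}\mu$.*

*(b) If $\varphi$ avoids infinity and $0\notin\mathcal S(\varphi)$, then $\varphi$ is majorizable if and only if it is induced by a Radon measure on $U$.*

*Proof.* (a) The first two claims hold because $RT$ is the identity and both maps are positive.

For the third, let $K\subset U$ be compact. If $|\nu|(X\setminus K)=0$, then $T\nu$ annihilates the functions vanishing on $K$. Conversely, if it annihilates them, then $\int h\,d\nu=T\nu(\rho h)=0$ for all $h\in\mathcal A(X\setminus K)$. By density, $|\nu|(X\setminus K)=0$. Hence $\mathcal S(T\nu)$ is the support of $\nu$ in $U$. Take $\nu=\rho\mu$.

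(b) Since $0\notin\mathcal S(\varphi)$, we have $\varphi H_{-n}=0$ for large $n$. If $\varphi$ is majorizable, Lemma 3 gives $\varphi=T\nu$. By the proof of (a), the support of $\nu$ misses $0$, so $\nu/\rho$ is Radon. The converse follows from the Jordan decomposition of the measure. ∎

For $c>0$, let $D_c$ be the set of finite sums $\sum a_i\delta(x_i)$ with $\sum|a_i|\le c$.

**Corollary 6** ([AP, Theorems 4.13 and 4.15]). *If $\varphi\in L^*$ is induced by a Radon measure on $U$, then it lies in the weak\* closure of some $D_c$. The converse holds if $\varphi=\varphi H_n$ for some $n$, or if $\varphi$ is majorizable and avoids infinity.*

*For positive $\varphi$, the approximants can be chosen with $a_i\ge0$. For $\varphi\in\mathcal F$, the approximation can be made in norm, and the measure is concentrated on $M$.*

In the second case of the converse, [AP] assumes that $\varphi$ is positive.

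*Proof.* By the separation theorem, $\varphi$ lies in the weak* closure of $D_c$ if and only if

$$|\varphi(f)|\le c\|f\|_\infty\quad\text{for all bounded }f\in L.\tag{7}$$

This holds whenever $\varphi$ is induced by a measure of norm at most $c$. If $\varphi\ge0$, then (7) gives $\varphi(f)\le c\sup f^+$ for all $f\in L$. By separation again, nonnegative coefficients then suffice.

Conversely, assume (7). The Hahn–Banach and Riesz theorems give a Radon measure $\lambda$ on $U$ that represents $\varphi$ on bounded functions. In particular,

$$\varphi(fH_n)=\int_X fH_n\,d\lambda\qquad(f\in L).$$

If $\varphi=\varphi H_n$, we are done. Suppose instead that $\varphi$ is majorizable and avoids infinity. Testing on $\mathcal A(V)$ shows that $R\varphi=\rho\lambda$ on each set $V=\{1/k<\rho<k\}$. Thus $\rho$ is $|\lambda|$-integrable on $X$, and letting $n\to\infty$ gives $\varphi=\mathcal L(\lambda|_X)$.

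For $\varphi\in\mathcal F$, the norm approximation follows because the weak and norm closures of a convex subset of $\mathcal F$ agree. Concentration on $M$ follows from (C), after discarding any atom at $0$. ∎
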